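\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Half}{\mathcal{H}}
\newcommand{\ep}{\epsilon}
\newcommand{\Jac}{\Gamma_{\infty}(\Z)}
\newcommand{\SLtwoZ}{\operatorname{SL}_2(\Z)}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\FJ}{\operatorname{FJ}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Formal Series of Jacobi Forms]
{An elementary proof that the involution condition characterizes paramodular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

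\subjclass[2020]{Primary 11F46, 11F50}
\keywords{Jacobi forms, Paramodular forms}

\begin{abstract}
A formal series of Jacobi forms that satisfies the involution condition is
the Fourier Jacobi expansion of a paramodular form. This is a theorem of
Ibukiyama, Poor and Yuen for levels up to four, and of Aoki, Ibukiyama and
Poor in general. We give a short proof for all levels and weights, using the
maximum modulus principle and Dirichlet's box principle.
\end{abstract}
\maketitle

\section{Introduction}

The Fourier Jacobi coefficients of a paramodular form are tied to one another
by simple linear relations. These relations are strong enough to force a
formal series of Jacobi forms to converge, and one would like to see this
from a direct estimate. We give such an estimate here.

For $N\in\N$, the paramodular group of level $N$ is
$$
K(N)=
\begin{pmatrix}
\Z & N\Z & \Z & \Z\\
\Z & \Z & \Z & \frac1N\Z\\
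\Z & N\Z & \Z & \Z\\
N\Z & N\Z & N\Z & \Z
\end{pmatrix}\cap \Sp_2(\Q).
$$
It is normalized by
$$
\mu_N=\frac1{\sqrt N}
\begin{pmatrix}
0&N&0&0\\ -1&0&0&0\\ 0&0&0&1\\ 0&0&-N&0
\end{pmatrix}.
$$
For $\ep=\pm1$, let $M_k(K(N))^{\ep}$ be the space of paramodular forms $f$ of
weight~$k$ with $f|_k\mu_N=\ep f$. Write $e(z)=e^{2\pi iz}$, and write
$J_{k,M}$ for the Jacobi forms of weight $k$ and index $M$. By the Koecher
principle such an $f$ has an expansion
$$
f\sm{\tau}{z}{z}{\omega}=\sum_{m\ge0}\phi_m(\tau,z)\,e(Nm\omega),
\qquad \phi_m\in J_{k,Nm},
$$
and we put $\FJ(f)=\sum_m\phi_m\xi^{Nm}$, a formal series in $\xi$. Let
$c(n,r;\phi)$ be the coefficient of $e(n\tau+rz)$ in a Jacobi form $\phi$.
Since
\begin{equation}\label{eq:mu}
(f|_k\mu_N)\sm{\tau}{z}{z}{\omega}=f\sm{N\omega}{-z}{-z}{\tau/N},
\end{equation}
the equation $f|_k\mu_N=\ep f$ is equivalent to
\begin{equation}\label{eq:inv}
c(n,r;\phi_m)=\ep\,c(m,-r;\phi_n)
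\qquad\text{for all $n,m\ge0$ and $r\in\Z$.}
\end{equation}
The next definition is that of Ibukiyama, Poor and Yuen \cite{IPY}, except
that we number the Jacobi forms by $m$ and not by their index $Nm$.

\begin{definition}
Let $\Phi=\sum_{m\ge0}\phi_m\xi^{Nm}$ be a formal series with
$\phi_m\in J_{k,Nm}$. We call \eqref{eq:inv} the
{\rm Involution$(\ep)$ condition} and denote the space of all $\Phi$
satisfying it by $\MM_k(N)^{\ep}$. The {\rm growth condition} on $\Phi$ asks
that for each $\rho>1$ there be an $A>0$ with
$|c(n,r;\phi_m)|\le A\rho^{\,n+Nm}$ for all $n,r,m$.
\end{definition}

\begin{theorem}\label{thm:main}
For every $N\in\N$, $k\in\Z$ and $\ep\in\{-1,1\}$, each element of
$\MM_k(N)^{\ep}$ satisfies the growth condition, and
$$
\FJ\colon M_k(K(N))^{\ep}\to\MM_k(N)^{\ep}
$$
is an isomorphism.
\end{theorem}

The theorem is known, and our contribution is the proof. It contains both
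theorems of \cite{IPY}. Theorem~2.2 there says that the image of $\FJ$ is the
subspace cut out by the growth condition, and Theorem~1.2 there is the
isomorphism for $N\le4$. The latter is proved by the method that H.~Aoki
\cite{Aoki} introduced for $N=1$: an upper bound for $\dim\MM_k(N)^{\ep}$ is
matched against the dimensions of spaces of paramodular forms, which must be
known beforehand. This method fails at $N=5$. The general case is due to
Aoki, Ibukiyama and Poor \cite{AIP}. From Aoki's bound \cite{Aoki2} on the
vanishing order of Jacobi forms they deduce that formal series are algebraic
over the ring of paramodular forms, and they then pass from algebraicity to
convergence. Algebraicity also underlies the work of J.~Bruinier and M.~Raum
\cite{BR,BRc} on $\Sp_n(\Z)$ and of Raum \cite{Raum} on unitary groups. In
\cite{BR2}, Bruinier and Raum use formal geometry to treat squarefree $N$
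under a stronger symmetry hypothesis.

The closest work in method is that of A.~Pollack \cite{Pol1,Pol2}, and we
borrow his plan. One proves a \emph{quantitative Sturm bound}, which controls
a form by its first Fourier coefficients, by expanding the form at a point
where it is largest and absorbing the tail with a Hecke bound. The symmetries
then drive an induction. Pollack's theorem assumes expansions at every cusp,
because it applies reduction theory to the Fourier indices; see
\cite[Theorem~1.4 and Remark~1.5]{Pol2}. We have only one expansion and one
involution. The ingredient we add is that, by the box principle, a
\emph{bounded} element of $\SLtwoZ$ moves the point where a Jacobi form is
largest to a point where $\im z/\im\tau$ is small. It follows that a Jacobi
form of large index $Nm$ is controlled by its coefficients with $n\le m/2$,
and \eqref{eq:inv} reads these off from $\phi_0,\dots,\phi_{\lfloor m/2\rfloor}$.
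No dimension formula, vanishing theorem or algebraicity is used, and cusp
forms need no separate treatment.

Section~\ref{sec:conv} reproves the known fact that the growth condition
suffices. The new argument is in Sections~\ref{sec:est} and~\ref{sec:growth}.

\section{Convergent Series of Jacobi Forms}\label{sec:conv}

A prime denotes the transpose, and $\Sp_2(R)$ is the group of $4\times4$
matrices $\sigma$ over $R$ with $\sigma'J\sigma=J$, where
$J=\sm{0}{I}{-I}{0}$. The group $\Sp_2(\R)$ acts on functions on the Siegel
upper half space $\Half_2$ by
$$
\left(f|_k\sm ABCD\right)(\Omega)
=\det(C\Omega+D)^{-k}f\left((A\Omega+B)(C\Omega+D)^{-1}\right).
$$
A paramodular form of weight $k$ is a holomorphic function on $\Half_2$ fixed
by $K(N)$. The Jacobi group $\Jac\subseteq K(N)$ consists of the elements of
$\Sp_2(\Z)$ whose second column is $\pm(0,1,0,0)'$.

\begin{definition}
Let $k,M\in\Z$ with $M\ge0$. A holomorphic function $\phi$ on
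$\Half_1\times\C$ belongs to $J_{k,M}$ if $\phi(\tau,z)e(M\omega)$ is fixed by
$\Jac$ in weight $k$ and
$$
\phi(\tau,z)=\sum_{n,r\in\Z:\ n\ge0,\ r^2\le4nM}c(n,r;\phi)\,e(n\tau+rz).
$$
\end{definition}

The following lemma is known, see Gritsenko \cite{Grit} and the proof of
\cite[Theorem~2.2]{IPY}. We include a proof for completeness.

\begin{lemma}\label{lem:gen}
The groups $\Jac$ and $\mu_N\Jac\mu_N^{-1}$ generate $K(N)$.
\end{lemma}

\begin{proof}
Let $G\subseteq K(N)$ be the group they generate. Abbreviate the column
$(Nu_1,u_2,Nu_3,Nu_4)'$, for $u_i\in\Z$, by $[u_1,u_2,u_3,u_4]$, and call it
admissible if $\gcd(Nu_1,u_2,Nu_3,u_4)=1$. The second column of any
$\sigma\in K(N)$ is admissible, because pairing it with the fourth column
$(v_1,v_2/N,v_3,v_4)'$ gives $Nu_1v_3+u_2v_4-Nu_3v_1-u_4v_2=1$.

The group $\Jac$ contains a copy of $\SLtwoZ$ acting on $(u_1,u_3)$. Its
conjugate by $\mu_N$ acts on the second and fourth coordinates by the matrices
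$\sm{a}{b/N}{Nc}{d}$, that is, as $\SLtwoZ$ on $(u_2,u_4)$. These two copies
move any admissible column to some $[0,0,s,t]$ with $\gcd(Ns,t)=1$. The
element $\sm IS0I\in\Jac$ with $S=\sm0110$ sends this to $[t,Ns,s,t]$. The
pairs $(t,s)$ and $(Ns,t)$ are both coprime, so the two copies of $\SLtwoZ$
now take us to $[1,1,0,0]$. Thus all admissible columns lie in one $G$-orbit.

Given $\sigma\in K(N)$, we may therefore multiply on the left by an element of
$G$ and assume that its second column is $(0,1,0,0)'$. Since $\sigma$ is
symplectic, its last row is then $(0,0,0,1)$. Left multiplication by a suitable
$\sm1{b/N}01$ from the second copy clears the $(2,4)$ entry and changes no
other. The result is integral, and so lies in $\Jac$.
\end{proof}

\begin{proposition}[{\cite[Theorem~2.2]{IPY}}]\label{prop:conv}
If $\Phi\in\MM_k(N)^{\ep}$ satisfies the growth condition, then $\Phi=\FJ(f)$
for some $f\in M_k(K(N))^{\ep}$.
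\end{proposition}

\begin{proof}
Consider $f(\Omega)=\sum_{n,r,m}c(n,r;\phi_m)\,e(n\tau+rz+Nm\omega)$ for
$\Omega=\sm{\tau}{z}{z}{\omega}$. Let $\lambda>0$ and take
$\rho=e^{\pi\lambda}$ in the growth condition. On $\im\Omega\ge\lambda I$ the
general term has modulus at most $Ae^{-\pi\lambda(n+Nm)}$, and at most
$4\sqrt{Nnm}+1$ values of $r$ occur for each $n$ and $m$. So the series
converges absolutely and locally uniformly on $\Half_2$. The holomorphic
function $f=\sum_m\phi_m(\tau,z)e(Nm\omega)$ is fixed by $\Jac$ because each
summand is, and $f|_k\mu_N=\ep f$ by \eqref{eq:mu} and \eqref{eq:inv}. By
Lemma~\ref{lem:gen}, $f$ is fixed by $K(N)$.
\end{proof}

\section{An Estimate for Jacobi Forms of Large Index}\label{sec:est}

We use real coordinates $x,y,\alpha,\beta$ on $\Half_1\times\C$, defined by
$\tau=x+iy$ and $z=\alpha\tau+\beta$. A matrix $\sm abcd\in\SLtwoZ$ sends
$(\tau,z)$ to
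$(\tau_1,z_1)=\left(\frac{a\tau+b}{c\tau+d},\frac{z}{c\tau+d}\right)$, and the
new point has
\begin{equation}\label{eq:coords}
y_1=\frac{y}{|c\tau+d|^2},\qquad \alpha_1=d\alpha-c\beta .
\end{equation}
For $\phi\in J_{k,M}$, invariance under $\Jac$ gives the usual laws \cite{EZ}
\begin{align*}
\phi(\tau_1,z_1)&=(c\tau+d)^k\,e\!\left(\tfrac{Mcz^2}{c\tau+d}\right)\phi(\tau,z),\\
\phi(\tau,z+\lambda\tau+\nu)&=e(-M\lambda^2\tau-2M\lambda z)\,\phi(\tau,z)
\qquad(\lambda,\nu\in\Z).
\end{align*}
Put $h(\tau,z)=|\phi(\tau,z)|\,e^{-2\pi M\alpha^2y}$. Since
$\im\frac{cz^2}{c\tau+d}=\alpha^2y-\alpha_1^2y_1$, the two laws give
\begin{equation}\label{eq:h}
h(\tau_1,z_1)=|c\tau+d|^k\,h(\tau,z),\qquad
h(\tau,z+\lambda\tau+\nu)=h(\tau,z).
\end{equation}
In terms of the Fourier expansion of $\phi$,
\begin{equation}\label{eq:series}
h(\tau,z)=\Bigl|\sum_{n,r}c(n,r;\phi)\,e(r\beta)\,
e\bigl((n+r\alpha+M\alpha^2)\tau\bigr)\Bigr|,
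\end{equation}
and because $r^2\le4nM$ the exponents satisfy
\begin{equation}\label{eq:exp}
n+r\alpha+M\alpha^2\ge\bigl(\sqrt n-|\alpha|\sqrt M\bigr)^2\ge0 .
\end{equation}
Define
$$
\|\phi\|=\max\{h(\tau,z): y=\tfrac12,\ z\in\C\}.
$$
By \eqref{eq:h} this maximum exists and is attained at a point with
$|x|,|\alpha|,|\beta|\le\frac12$. We first need Hecke's bound, with a constant
that does not depend on the index.

\begin{lemma}\label{lem:hecke}
For all $M\ge0$, $\phi\in J_{k,M}$, $n\ge0$ and $r\in\Z$, we have
$$
|c(n,r;\phi)|\le e^{2\pi}(n+2)^{|k|}\,\|\phi\|.
$$
\end{lemma}

\begin{proof}
Fix $\beta$ and a rational $\alpha$ with denominator $t$. By \eqref{eq:exp},
the sum in \eqref{eq:series} is a power series in $e(\tau/t^2)$, convergent in
the open unit disc. The maximum modulus principle gives $h(\tau,z)\le\|\phi\|$
for $y\ge\frac12$. By continuity this holds for all real $\alpha$.

If $y<\frac12$, choose an element of $\SLtwoZ$ with $y_1\ge\frac12$. Then
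$|c\tau+d|<1$, so $c\ne0$ and $|c\tau+d|\ge y$. By \eqref{eq:h} we therefore
have $h(\tau,z)\le y^{-|k|}\|\phi\|$ for all $y\le\frac12$. As $h=|\phi|$ for
real $z$, the lemma follows on taking $y=1/(n+2)$ in
\[
c(n,r;\phi)=e^{2\pi ny}\int_0^1\!\!\int_0^1
\phi(x+iy,\beta)\,e(-nx-r\beta)\,dx\,d\beta.\qedhere
\]
\end{proof}

\begin{lemma}[Estimate]\label{lem:est}
Let $N\in\N$ and $k\in\Z$, and set $C=(6N)^{|k|}$. There is an $m_0\in\N$,
depending only on $N$ and $k$, such that for all $m\ge m_0$ and all
$\phi\in J_{k,Nm}$,
$$
\|\phi\|\le 2C\sum_{n\le m/2}\ \sum_r|c(n,r;\phi)|.
$$
\end{lemma}

\begin{proof}
Choose $(\tau,z)$ with $y=\frac12$, $|x|,|\alpha|,|\beta|\le\frac12$ and
$h(\tau,z)=\|\phi\|$. Set $Q=3N$. The $(Q+1)^2$ numbers $d\alpha-c\beta$, for
integers $0\le c,d\le Q$, lie in an interval of length $Q$, so two of them
differ by at most $1/Q$. Subtracting the two pairs $(c,d)$ and dividing by the
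greatest common divisor, we obtain coprime integers $c,d$ with
$$
|c|,|d|\le Q,\qquad |d\alpha-c\beta|\le1/Q .
$$
Complete them to $\sm abcd\in\SLtwoZ$ and let $(\tau_1,z_1)$ be the image of
$(\tau,z)$. We have $\frac12\le|c\tau+d|\le2Q$, so \eqref{eq:coords} and
\eqref{eq:h} give
$$
y_1\ge\frac1{8Q^2},\qquad |\alpha_1|\le\frac1Q,\qquad
\|\phi\|\le C\,h(\tau_1,z_1).
$$

Now bound \eqref{eq:series} at $(\tau_1,z_1)$ term by term, with $M=Nm$. For
$n\le m/2$ we use only that the exponent is nonnegative. For $n>m/2$ we have
$M\alpha_1^2\le m/9<n/4$, so the exponent is at least $n/4$ by \eqref{eq:exp}.
With $\delta=\pi/(16Q^2)$ this yields
$$
\|\phi\|\le C\sum_{n\le m/2}\sum_r|c(n,r;\phi)|
+C\sum_{n>m/2}\sum_r|c(n,r;\phi)|\,e^{-\delta n}.
$$
In the second double sum $r^2\le4Nmn<8Nn^2$, so at most $6Nn$ values of $r$
occur for each $n$. By Lemma~\ref{lem:hecke} the second summand on the right
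is at most
$$
\|\phi\|\sum_{n>m/2}6NCe^{2\pi}\,n\,(n+2)^{|k|}e^{-\delta n}.
$$
The factor of $\|\phi\|$ here is the tail of a convergent series whose terms
depend only on $N$ and $k$. Choose $m_0$ so that this tail is at most
$\frac12$ for $m\ge m_0$, and subtract $\frac12\|\phi\|$ from both sides.
\end{proof}

\section{The Growth Condition}\label{sec:growth}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Phi=\sum\phi_m\xi^{Nm}\in\MM_k(N)^{\ep}$. The Involution$(\ep)$
condition and Lemma~\ref{lem:hecke}, applied to $\phi_n$, give
$$
|c(n,r;\phi_m)|=|c(m,-r;\phi_n)|\le e^{2\pi}(m+2)^{|k|}\,\|\phi_n\|.
$$
We insert this into the Estimate. There are $O_N(m^2)$ pairs $(n,r)$ with
$0\le n\le m/2$ and $r^2\le4Nnm$, so there is a constant $B=B(N,k)$ with
\begin{equation}\label{eq:rec}
\|\phi_m\|\le B\,m^{|k|+2}\max_{n\le m/2}\|\phi_n\|
\qquad\text{for all $m\ge m_0$.}
\end{equation}

Let $\rho>1$. Choose $m_1\ge m_0$ so that $Bm^{|k|+2}\le\rho^{m/2}$ for all
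$m\ge m_1$, and put $A_0=\max_{m<m_1}\|\phi_m\|$. Then
$\|\phi_m\|\le A_0\rho^m$ for every $m$. Indeed, this is clear for $m<m_1$,
and for $m\ge m_1$ induction and \eqref{eq:rec} give
$\|\phi_m\|\le\rho^{m/2}\cdot A_0\rho^{m/2}$. By Lemma~\ref{lem:hecke},
$$
|c(n,r;\phi_m)|\le e^{2\pi}A_0\,(n+2)^{|k|}\rho^{m},
$$
and the growth condition follows because $(n+2)^{|k|}\rho^{-n}$ is bounded.

Proposition~\ref{prop:conv} now shows that $\FJ$ is surjective. It is
injective because a paramodular form is the sum of its Fourier Jacobi
expansion.
\end{proof}

\section{Final Remarks}

The box principle is what makes the level irrelevant. Translating $z$ by
lattice points only achieves $|\alpha|\le\frac12$, and then \eqref{eq:exp}
guarantees no decay until $n$ exceeds $Nm/4$. The involution relates
$c(n,r;\phi_m)$ to an earlier Jacobi form only for $n<m$, so translations
alone leave no room once $N\ge4$. Using $\SLtwoZ$ we can make $|\alpha|$ as
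small as we like. The price is a smaller $y$, but the loss does not depend
on~$m$.

The Estimate shows that, for $m\ge m_0$, a form in $J_{k,Nm}$ whose
coefficients vanish for all $n<m$ is zero. Hence an element of
$\MM_k(N)^{\ep}$ is determined by $\phi_0,\dots,\phi_{m_0-1}$. We have made no
attempt to keep $m_0$ small, and for computations one should use the bound
$m>Nk/6$, for $k\ge1$, proved in \cite[Section~3]{AIP}. Also, since we count
no dimensions, we do not recover the generating functions of
$\dim M_k(K(N))^{\pm}$ for $N\le4$ that the method of \cite{IPY} produces
along with the theorem.

\end{document}
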